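\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\argmin}{\mathop{\mathrm{arg\,min}}}
\newcommand{\Knn}{{\mathcal K}_{nn}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\rt}{\varnothing}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mg}[3]{\langle #1\to#2\rangle^{#3}}
\newcommand{\ew}[2]{\|#1,#2\|}

\title{Belief propagation for the random assignment problem:\\ a short proof of asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give i.i.d.\ weights to the edges of the complete $n\times n$ bipartite graph. Salez and Shah (2009) proved that a bounded number of iterations of Belief Propagation (BP) recovers all but an arbitrarily small fraction of the minimum-cost perfect matching. Their proof relies on Aldous's description of the local limit of the optimum, on Bandyopadhyay's endogeny theorem, and on a classification of the orbits of the cavity operator. We give a short proof that needs none of these. An entropy identity and Jensen's inequality show that, on the limiting tree, messages two iterations apart become close. Linear programming duality then shows that the optimal partner of a typical vertex is essentially one of the two neighbors that BP ranks highest. Resampling a single edge excludes the second of them. The light-tail assumption of the original theorem turns out to be unnecessary.
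\end{abstract}

\section{Introduction.}

Let $(X_{i,j})_{1\le i,j\le n}$ be independent non-negative costs with a common continuous distribution function $H$. The random assignment problem is to minimize $\sum_i X_{i,\pi(i)}$ over all permutations $\pi$. We view the costs as edge weights on the complete bipartite graph $\Knn$, whose two vertex classes are called rows and columns. The minimizer is then a perfect matching $\pi^*_{\Knn}$, which is almost surely unique. This paper concerns the number of iterations that BP needs in order to approximate it.

\subsection{Related work.}

M\'ezard and Parisi \cite{MP} predicted that the optimal cost tends to $\zeta(2)$ when $H'(0^+)=1$. Aldous \cite{A92,A01} proved this by constructing an optimal matching on the Poisson Weighted Infinite Tree (PWIT) and relating it to the finite problem. He also showed that the optimum is asymptotically essentially unique. Bandyopadhyay \cite{B} proved that the stationary messages behind this construction are functions of the edge weights, a property known as endogeny \cite{AB}.

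On the algorithmic side, Bayati, Shah and Sharma \cite{BSS} showed that BP reaches the optimum whenever the latter is unique, with a bound on the number of iterations that grows with $n$. Salez and Shah \cite{SS} showed that in the random model a bounded number of iterations gives an almost correct answer. They first pass to the PWIT, using tail estimates obtained by counting paths. Next, they determine the asymptotics of every orbit of the distributional recursion, by strict contraction and compactness. They then couple BP with the stationary messages and conclude with the theorems of Bandyopadhyay and Aldous. A similar scheme was used for edge cover in \cite{KS}. We are not aware of another proof of their theorem.

Integral identities have been used to compare solutions of related cavity equations: see W\"astlund \cite{W} and Salez \cite{S} for matchings in pseudo-dimension $d$, and Kang and Liu \cite{KL} for monomer-dimer ground states on Galton--Watson trees. Shkrob \cite{Sh} treats the assignment problem at positive temperature, and Mordant \cite{M} obtains a central limit theorem from the law of the optimal dual variables.

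\subsection{Our contribution.}

We prove the theorem of \cite{SS} without constructing a stationary configuration or an infinite matching, and without showing that the messages converge. It is enough to know that one BP trajectory slows down, and this can be proved directly. The comparison with the optimum then takes place in the finite graph. The only results we quote are the convergence of the weighted graph $\Knn$ to the PWIT, linear programming duality, and basic properties of Poisson processes.

Several ingredients have antecedents. The passage to the tree and the comparison with shifted logistic laws come from \cite{SS}. Studying two coupled messages through the law of their minimum is the starting point of \cite{B}. Our entropy is a two-step version of the M\'ezard--Parisi functional, and its monotonicity is an instance of alternating minimization \cite{CT}. Comparing BP with the optimum along alternating paths goes back to \cite{BSS}, and bounding dual variables by expansion is familiar from \cite{FS}. The reduction to second-best edges also occurs in Aldous's uniqueness proof \cite{A01}, where such edges are excluded by an analysis of infinite paths. What we add is the recursive inequality \eqref{eq:key}, the finite comparison \eqref{eq:regret}, and the resampling argument of Section~\ref{sec:resample}.

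\section{Result and organization.}

\subsection{BP algorithm.}

Consider a graph with edge weights $\ew uv$, and write $u\sim v$ for adjacency. At time $k$, each vertex $u$ sends a message $\mg uvk$ to each neighbor $v$. We call
\[
a^k_v(u)=\ew uv-\mg uvk
\]
the \emph{offer} that $v$ receives from $u$ at time $k$. The initialization, update and decision rules of BP are
\[
\mg vw0=0,\qquad \mg vw{k+1}=\min_{u\sim v,\;u\ne w}a^k_v(u),\qquad \pi^k(v)=\argmin_{u\sim v}a^k_v(u).
\]
Ties are broken by any fixed rule. If $f^k_v\le s^k_v$ denote the first and second smallest offers received by $v$ at time $k$, the update rule becomes
\begin{equation}\label{eq:fs}
\mg vw{k+1}=\begin{cases}s^k_v&\text{if }w=\pi^k(v),\\ f^k_v&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Result.}

We identify a perfect matching with the involution that sends each vertex to its partner. For two maps $\pi,\pi'$ on the vertices of $\Knn$, let $d(\pi,\pi')$ be the fraction of vertices at which they differ.

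\begin{theorem}\label{thm:main}
Assume that $H$ is continuous, that $H(0)=0$, and that $H'(0^+)$ exists and lies in $(0,\infty)$. Then
\[
\limsup_{n\to\infty}\EE\Big[d\big(\pi^k_{\Knn},\pi^*_{\Knn}\big)\Big]\xrightarrow[k\to\infty]{}0 .
\]
\end{theorem}

By \eqref{eq:fs}, an iteration costs $O(n^2)$ operations. Any prescribed accuracy is therefore reached in time $O(n^2)$.

\begin{remark}
This is the main theorem of \cite{SS}, where it is proved under the additional assumption that $1-H(t)=O(e^{-\beta t})$ for some $\beta>0$. Non-negativity of the costs is implicit there.
\end{remark}

\subsection{Organization.}

Section~\ref{sec:prelim} describes the PWIT and the law of the messages on it. The proof then has three steps.
\begin{enumerate}
\item For fixed $k$, BP on $\Knn$ converges to BP on the PWIT (Section~\ref{sec:one}).
\item On the PWIT, the messages at times $k$ and $k+2$ are close when $k$ is large. Hence most decisions are reciprocated (Section~\ref{sec:two}).
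\item These two properties force BP to agree with the optimum at most vertices of $\Knn$ (Section~\ref{sec:three}).
\end{enumerate}
Two tightness estimates are proved in the appendices.

\section{Preliminaries.}\label{sec:prelim}

We multiply all weights of $\Knn$ by $nH'(0^+)$, which changes neither the optimum nor the decisions of BP. The distribution function $H_n$ of a rescaled weight satisfies, for some constant $C$ and all large $n$,
\begin{equation}\label{eq:H}
nH_n(t)\le Ct\quad(t\ge0),\qquad nH_n(t)\ge t/2\quad(0\le t\le\sqrt n).
\end{equation}
Moreover, $nH_n(t)\to t$ for each $t\ge0$.

Let the root $\rt$ be a uniform vertex of $\Knn$, independent of the weights. If $\tau$ is a permutation of the vertices determined by the weights, then $\tau(\rt)$ is again uniform and independent of the weights. We will use this fact several times.

The vertices of the PWIT $\T$ are the finite words of positive integers, and its root is the empty word $\rt$. The children of $v$ are $v.1,v.2,\dots$ The weights $\ew v{v.1}<\ew v{v.2}<\cdots$ form a Poisson process of intensity $1$ on $(0,\infty)$, independently for different $v$. Words also name vertices of $\Knn$: the word $v.i$ stands for the $i$th nearest neighbor of $v$, not counting the vertex named by the parent of $v$. Here is the local convergence of $\Knn$, in the almost sure form provided by Skorokhod's representation theorem.

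\begin{theorem}[PWIT limit, Aldous \cite{A92,A01}]\label{thm:pwit}
The rooted graphs $(\Knn)_{n\ge1}$ and $\T$ can be realized on one probability space so that the following holds almost surely. Any two distinct words name distinct vertices of $\Knn$ for all large $n$, and $\ew v{v.i}_{\Knn}\to\ew v{v.i}_{\T}$ for all $v$ and $i$.
\end{theorem}

On $\T$, the messages from a vertex to its parent depend only on the subtree below that vertex. Set $Z_k=\mg 1\rt k$ and $F_k(x)=\PP(Z_k>x)$. Then $(f^k_\rt)_{k\ge0}$ has the same law as $(Z_{k+1})_{k\ge0}$.

Let $(\xi_i)$ be a Poisson process of intensity $1$ on $(0,\infty)$, and let $(Y_i)$ be i.i.d.\ real variables with tail function $G$, independent of $(\xi_i)$. The points $\xi_i-Y_i$ form a Poisson process of intensity $G(-x)\,dx$, so their infimum has tail function
\begin{equation}\label{eq:T}
TG(x)=\exp\Big(-\int_{-x}^\infty G\Big).
\end{equation}
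In particular, \emph{the offers that a vertex receives from its children at time $k$ form a Poisson process of intensity $F_k(-x)\,dx$}, and $F_{k+1}=TF_k$.

\begin{lemma}[Logistic bounds]\label{lem:log}
For all $k\ge2$ and $x\in\mathbb R$,
\[
\frac1{1+e^{x+1}}\le F_k(x)\le\frac1{1+e^{x-1}}.
\]
In particular, $F_k(x)\le e^{1-x}$ and $1-F_k(x)\le e^{1+x}$.
\end{lemma}

\begin{proof}
From $Z_0=0$ we get $F_1(x)=e^{-x^+}$. Hence $1/F_2(x)-1$ equals $\exp(e^x)-1$ for $x\le0$ and $e^{x+1}-1$ for $x\ge0$. In both cases it lies in $[e^x,e^{x+1}]$, which settles $k=2$. The operator $T$ reverses order and exchanges the two bounding functions, so induction gives the rest.
\end{proof}

Thus at each time a vertex of $\T$ receives finitely many offers below any level, and BP is well defined. These offers are almost surely distinct, because the offer from the parent is independent of the Poisson process of offers from the children.

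\section{First step: passing to the tree.}\label{sec:one}

To take limits in the update rule, we need to know that heavy edges carry large offers. The following lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}[Heavy edges]\label{lem:heavy}
For every $k\ge0$ and every word $v$, there is a tight sequence of random variables $(B_n)$ such that, in $\Knn$,
\[
a^k_v(u)\ge\tfrac12\ew uv-B_n\qquad\text{for all }u\sim v .
\]
\end{lemma}

\begin{theorem}[Continuity]\label{thm:cont}
Take any realization as in Theorem~\ref{thm:pwit}, and fix $k\ge 0$, $j\ge1$ and a word $v$. Each offer $a^k_v(u)$ in $\Knn$ converges in probability to its counterpart in $\T$. So does the $j$th smallest offer received by $v$ at time $k$, and with probability tending to one it comes from the same word in both graphs.
\end{theorem}

\begin{proof}
Suppose that the messages at time $k$ converge on every edge, as they do for $k=0$. Then each offer at time $k$ converges. By Lemma~\ref{lem:heavy}, the offers from the children $v.i$ with $i\ge i_0$ are all at least $\frac12\ew v{v.i_0}-B_n$. If $i_0$ is large, they therefore exceed any given level with probability close to one, for all large $n$. The same is true in $\T$. So only boundedly many offers compete for the first $j$ places, and their limits are distinct. This gives the claims at time $k$. By \eqref{eq:fs}, the messages at time $k+1$ converge as well.
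\end{proof}

\section{Second step: BP on the PWIT slows down.}\label{sec:two}

Throughout this section $k\ge2$, and integrals without limits are over $\mathbb R$. We compare times $k$ and $k+2$, first in law and then pathwise.

\subsection{Weak regularity.}

\begin{proposition}\label{prop:weak}
The distance $\delta_k=\int|F_{k+2}-F_k|$ tends to $0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $S_k=-\int F_k\log F_k$ and $J_k=S_k+\EE Z_k+\EE Z_{k+1}$. By Lemma~\ref{lem:log}, the sequence $(J_k)$ is bounded. By \eqref{eq:T} and Fubini's theorem,
\[
-\int F_k\log F_{k+2}=\iint_{x+y>0}F_k(x)F_{k+1}(y)\,dx\,dy=-\int F_{k+1}\log F_{k+1}=S_{k+1}.
\]
Since $\int(F_{k+2}-F_k)=\EE Z_{k+2}-\EE Z_k$, it follows that
\[
J_{k+1}-J_k=\int\Big(F_k\log\frac{F_k}{F_{k+2}}-F_k+F_{k+2}\Big)\ge\frac12\int(F_{k+2}-F_k)^2 .
\]
The inequality holds because $x\log x$ has second derivative at least $1$ on $(0,1]$. Summing over $k$ shows that $F_{k+2}-F_k\to0$ in $L^2(\mathbb R)$. As $|F_{k+2}(x)-F_k(x)|\le e^{1-|x|}$, the convergence also holds in $L^1(\mathbb R)$.
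\end{proof}

\subsection{Strong regularity.}

\begin{theorem}\label{thm:strong}
We have $\EE|Z_{k+2}-Z_k|\to0$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Define
\[
D_k(x)=\PP(Z_k\le x<Z_{k+2}),\qquad W_k(x)=\int_{-x}^\infty D_k,\qquad q_k=\int D_k(x)F_{k+1}(-x)\,dx .
\]
Lemma~\ref{lem:log} gives $D_k(x)\le e^{1-|x|}$, so $(q_k)$ is bounded. By Fubini's theorem, $q_k=\EE\,W_k(Z_{k+1})$.

The update rule shows that $\min(Z_{k+1},Z_{k+3})$ has the form $\min_i(\xi_i-Y_i)$, where the $Y_i$ are copies of $\max(Z_k,Z_{k+2})$. This maximum has tail function $F_k+D_k$. By \eqref{eq:T}, the minimum therefore has tail function $F_{k+1}e^{-W_k}$, and so
\[
D_{k+1}=F_{k+3}-F_{k+1}e^{-W_k}=(F_{k+3}-F_{k+1})+F_{k+1}\big(1-e^{-W_k}\big).
\]
Integrate this against $F_k(-x)\,dx$. The left side gives at least $q_{k+1}-\delta_k$. On the right side, $F_{k+1}(x)F_k(-x)=-F_{k+1}'(x)$ is the density of $Z_{k+1}$. Jensen's inequality now yields
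\begin{equation}\label{eq:key}
q_{k+1}\le\delta_k+\delta_{k+1}+\EE\big[1-e^{-W_k(Z_{k+1})}\big]\le\delta_k+\delta_{k+1}+1-e^{-q_k}.
\end{equation}
By Proposition~\ref{prop:weak}, $q=\limsup_k q_k$ satisfies $q\le1-e^{-q}$. Hence $q=0$.

On each compact set, $F_{k+1}(-x)$ is bounded away from $0$ uniformly in $k$. Together with $D_k(x)\le e^{1-|x|}$, this gives $\EE(Z_{k+2}-Z_k)^+=\int D_k\to0$. Finally, $|\EE Z_{k+2}-\EE Z_k|\le\delta_k\to0$, so the negative part also tends to $0$ in mean.
\end{proof}

\begin{corollary}[Reciprocity]\label{cor:rec}
On $\T$, we have $\PP\big(\pi^{k+1}(\pi^k(\rt))\ne\rt\big)\to0$ as $k\to\infty$.
\end{corollary}

\begin{proof}
Let $w$ be a child of the root and let $t=\ew\rt w$. If $\pi^k(\rt)=w$ and $\pi^{k+1}(w)\ne\rt$, then
\[
\mg w\rt{k+2}\le t-\mg\rt w{k+1}\le\mg w\rt k .
\]
None of these three messages depends on $t$. By the Mecke formula \cite[Theorem~4.1]{LP}, the expected number of such children is at most the expected length of this interval of values of $t$. That length has mean $\EE(Z_k-Z_{k+2})^+$, which tends to $0$.
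\end{proof}

\section{Third step: comparison with the optimum.}\label{sec:three}

We return to $\Knn$ and write $\sigma=\pi^*_{\Knn}$. A family of random variables $Y=Y_{n,k}$ is called \emph{negligible} if
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\PP(|Y|>\eta)=0\qquad\text{for every }\eta>0 .
\]
It is called \emph{tight} if $\limsup_k\limsup_n\PP(|Y|>A)\to0$ as $A\to\infty$. Theorem~\ref{thm:cont} transfers Lemma~\ref{lem:log}, Theorem~\ref{thm:strong} and Corollary~\ref{cor:rec} to $\Knn$ in the following form:
\begin{equation}\label{eq:facts}
f^{k+1}_\rt\text{ is tight},\qquad f^{k+1}_\rt-f^{k-1}_\rt\ \text{ and }\ \mathbf 1\big\{\pi^{k+1}(\pi^k(\rt))\ne\rt\big\}\ \text{ are negligible}.
\end{equation}

\subsection{The two best offers.}

The one property of the optimum that we need from duality is the following. It is proved in Appendix~\ref{app:B}.

\begin{lemma}[Dual variables]\label{lem:dual}
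There are real numbers $(y_v)$, indexed by the vertices of $\Knn$ and determined by the weights, such that $y_u+y_v\le\ew uv$ on every edge, with equality when $u=\sigma(v)$, and such that $y_\rt$ is tight.
\end{lemma}

Define the \emph{regret} of a vertex $v$ at time $k$ by
\[
r^k_v=\big(a^k_v(\sigma(v))-s^k_v\big)^+ .
\]
It is the amount by which the offer of the optimal partner exceeds the second best offer.

\begin{proposition}\label{prop:regret}
The regret $r^k_\rt$ is negligible.
\end{proposition}

\begin{proof}
Let $V_k$ be the set of vertices $w$ with $\pi^{k+1}(\pi^k(w))=w$. The map $\pi^k$ is injective on $V_k$, so it agrees there with a permutation $\tau$ of all the vertices, determined by the weights. Put $p_v=f^{k+1}_v-y_v$. We claim that
\begin{equation}\label{eq:regret}
r^k_w\le p_{\tau(w)}-p_{\sigma(w)}+\big|f^{k+1}_{\sigma(w)}-f^{k-1}_{\sigma(w)}\big|\qquad\text{for all }w\in V_k .
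\end{equation}
Write $v=\tau(w)$ and $u=\sigma(w)$. If $u=v$, then $r^k_w=0$ and the claim is clear. Otherwise $r^k_w=a^k_w(u)-s^k_w$. Since $v=\pi^k(w)$ and $w=\pi^{k+1}(v)$, rule \eqref{eq:fs} gives
\[
f^{k+1}_v=\ew vw-s^k_w\qquad\text{and}\qquad a^k_w(u)\le\ew uw-f^{k-1}_u .
\]
Lemma~\ref{lem:dual} gives $\ew uw-\ew vw\le y_u-y_v$. Hence $r^k_w\le y_u-y_v+f^{k+1}_v-f^{k-1}_u$, which implies \eqref{eq:regret}.

Now take $w=\rt$, and let $Y=p_{\tau(\rt)}$ and $Y'=p_{\sigma(\rt)}$. Both variables have the law of $p_\rt$, which is tight. By \eqref{eq:facts} and \eqref{eq:regret}, the non-negative variable $r^k_\rt$ is at most $Y-Y'$ plus a negligible term. In particular $(Y'-Y)^+$ is negligible. Since $Y$ and $Y'$ have the same law,
\[
\EE\,|\arctan Y-\arctan Y'|=2\,\EE\,(\arctan Y'-\arctan Y)^+ ,
\]
and the right side tends to $0$ when $n\to\infty$ and then $k\to\infty$. By tightness, $Y-Y'$ is negligible. So is $r^k_\rt$.
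\end{proof}

\subsection{Ruling out the second offer.}\label{sec:resample}

Suppose that BP is wrong at the root. We will change the weight of one edge $\{\rt,w\}$ so that it becomes one of the two best options of $\rt$, but not one of the two best options of $w$. If the new optimum uses this edge, then $w$ has positive regret. If it does not, then the optimum is unchanged and $\rt$ has positive regret.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the root is uniform, $\EE\,d(\pi^k_{\Knn},\sigma)=\PP(\pi^k_{\Knn}(\rt)\ne\sigma(\rt))$. Fix $\eps>0$.

\medskip\noindent\emph{Choice of constants.}
We work on $\T$ and write $f=f^{k-2}_\rt$. The offers at the root form a Poisson process of intensity at most $1$, so $\PP(s^k_\rt-f^k_\rt\le6\eta)\le6\eta$ for every $\eta>0$. By Lemma~\ref{lem:log} and Theorem~\ref{thm:strong}, we can therefore fix $L,\eta>0$ such that, for all large $k$, with probability at least $1-\eps$,
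\begin{equation}\label{eq:typ1}
|f|\le L,\qquad f^k_\rt\le f+\eta,\qquad s^k_\rt\ge f+5\eta .
\end{equation}
Call a child of the root \emph{good} if the two smallest offers that it receives from its own children at time $k-1$ both lie in $[L,L+\eta]$. These offers are Poisson with intensity $F_{k-1}(-x)\,dx$, so by Lemma~\ref{lem:log} the probability of being good is bounded away from $0$ uniformly in $k\ge3$. Children are good independently of each other and of the weights at the root. We can thus fix $R\ge2L+3\eta$, not depending on $k$, such that with probability at least $1-\eps$,
\begin{equation}\label{eq:typ2}
\begin{array}{c}\text{at most $2R$ edges at the root have weight at most $R$,}\\ \text{and at least four of them lead to good children.}\end{array}
\end{equation}

\medskip\noindent\emph{Resampling.}
Fix a large $k$ and a realization as in Theorem~\ref{thm:pwit}. Let $U,U'$ be uniform on $[0,1]$, independent of each other and of all the graphs. In each of $\Knn$ and $\T$, let $N$ be the number of edges at the root with weight at most $R$. If $N\ge1$, select the child $w=\lceil UN\rceil$ and give the edge $\{\rt,w\}$ a new weight. In $\T$ the new weight is $t=RU'$. In $\Knn$ it is the $U'$-quantile of the distribution function $H_n/H_n(R)$ on $[0,R]$. Call the resulting graphs $\Knn'$ and $\T'$.

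Given which edges at the root have weight at most $R$, their weights are i.i.d., and we have resampled a uniformly chosen one. So $\Knn'$ has the law of $\Knn$, and $\T'$ has the law of $\T$. Almost surely, $w$ is the same word in both graphs for large $n$, and the new weight in $\Knn'$ tends to $t$. After the children of the root are sorted again, the new graphs therefore form a realization as in Theorem~\ref{thm:pwit}, and Theorem~\ref{thm:cont} applies to them. Below we keep the old names of the vertices.

Let $E_n$ be the event that \eqref{eq:typ1} and \eqref{eq:typ2} hold on $\T$, that $\sigma(\rt)\ne\pi^k_\T(\rt)$, and that
\[
w\text{ is good},\qquad w\notin\big\{\sigma(\rt),\,\pi^k_\T(\rt),\,\pi^{k-2}_\T(\rt)\big\},\qquad f+L+2\eta\le t\le f+L+3\eta .
\]
Under \eqref{eq:typ1} and \eqref{eq:typ2}, at least one of the $N\le2R$ possible choices of $w$ is suitable, and the interval for $t$ is contained in $[0,R]$. Hence
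\begin{equation}\label{eq:lower}
\PP(E_n)\ge\frac1{2R}\cdot\frac\eta R\,\Big(\PP\big(\sigma(\rt)\ne\pi^k_\T(\rt)\big)-2\eps\Big).
\end{equation}

\medskip\noindent\emph{Creating regret.}
On a tree, changing the weight of an edge affects no message that travels along it or towards it. On $E_n$ we thus have $\mg w\rt k\ge L$ and $\mg\rt w{k-1}=f$ in $\T'$, with two consequences.
\begin{itemize}
\item[(a)] At time $k$, the root receives offers of at most $f+3\eta$ from both $w$ and $\pi^k_\T(\rt)$. All its other offers are at least $f+5\eta$.
\item[(b)] At time $k-1$, the vertex $w$ receives two offers of at most $L+\eta$ from its children. Its offer from the root is $t-f\ge L+2\eta$.
\end{itemize}
By Theorem~\ref{thm:cont} with $j\le3$, the same bounds hold in $\Knn'$ up to errors smaller than $\eta/4$, except on an event of probability $o(1)$ as $n\to\infty$. Discard that event, and let $\sigma'$ be the optimal matching of $\Knn'$.

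If $\sigma'(\rt)=w$, then by (b) the regret of $\sigma'(\rt)$ in $\Knn'$ at time $k-1$ exceeds $\eta/2$. Otherwise both $\sigma$ and $\sigma'$ avoid the edge $\{\rt,w\}$. The matchings that avoid it have kept their costs, so $\sigma'=\sigma$. Then $\sigma'(\rt)$ is neither $w$ nor $\pi^k_\T(\rt)$, and by (a) the regret of $\rt$ in $\Knn'$ at time $k$ exceeds $\eta/2$. Since $\Knn'$ has the law of $\Knn$ and $\sigma'(\rt)$ is a uniform vertex,
\begin{equation}\label{eq:upper}
\PP(E_n)\le\PP\big(r^{k-1}_\rt>\eta/2\big)+\PP\big(r^k_\rt>\eta/2\big)+o(1).
\end{equation}

Finally, $\pi^k_{\Knn}(\rt)=\pi^k_\T(\rt)$ with probability $1-o(1)$, and neither $\eta$ nor $R$ depends on $k$. Combining \eqref{eq:lower}, \eqref{eq:upper} and Proposition~\ref{prop:regret}, we obtain
\[
\limsup_{k\to\infty}\ \limsup_{n\to\infty}\ \PP\big(\pi^k_{\Knn}(\rt)\ne\sigma(\rt)\big)\le2\eps .
\]
As $\eps$ is arbitrary, the theorem follows.
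\end{proof}

\section{Conclusion.}

The asymptotic optimality of BP follows from a weak form of convergence: messages two iterations apart become close. Duality and one resampled edge then identify the output with the optimum. The argument does not give the domain of attraction of the logistic law or the limit of the messages, both of which are obtained in \cite{SS}. It would be interesting to make it quantitative, starting from \eqref{eq:key}, and to find how the number of iterations grows with the required accuracy.

\appendix

\section{Proof of Lemma~\ref{lem:heavy}.}\label{app:A}

Let $\rho(v)$ be the second smallest weight at a vertex $v$ of $\Knn$. For a function $\varphi$ on the vertices, set
\[
\Gamma\varphi(v)=\max_{u\sim v}\big\{\varphi(u)-\tfrac12\ew uv\big\}.
\]
Let $\mu_k(v)=\max_{w\sim v}|\mg vwk|$. Every offer satisfies
\begin{equation}\label{eq:offer}
\tfrac12\ew uv-\Gamma\mu_k(v)\le a^k_v(u)\le\tfrac32\ew uv+\Gamma\mu_k(v).
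\end{equation}
Applying the upper bound to the two nearest neighbors of $v$, and the lower bound to all neighbors, we get
\begin{equation}\label{eq:mu}
\mu_{k+1}\le2\rho+\Gamma\mu_k .
\end{equation}

By \eqref{eq:H}, for large $n$ and $t\le\sqrt n$,
\[
\PP(\rho(v)>t)\le(1+nH_n(t))(1-H_n(t))^{n-1}\le(1+Ct)e^{-t/4}.
\]
So the event $\Omega_n=\{\max_v\rho(v)\le\sqrt n\}$ has probability tending to one. Call a function $\varphi$ on the vertices, determined by the weights, \emph{moderate} if $\limsup_n\EE[e^{\lambda\varphi(\rt)};\Omega_n]<\infty$ for some $\lambda>0$, and hence for all smaller $\lambda>0$. The last display shows that $\rho$ is moderate. By the Cauchy--Schwarz inequality, sums of moderate functions are moderate.

If $\varphi$ is moderate, then so is $\Gamma\varphi$. Indeed, since the root is uniform,
\[
\EE\big[e^{\lambda\Gamma\varphi(\rt)};\Omega_n\big]\le\EE\Big[\sum_{u\sim\rt}e^{\lambda\varphi(u)-\lambda\ew u\rt/2};\Omega_n\Big]=\EE\Big[e^{\lambda\varphi(\rt)}\sum_{u\sim\rt}e^{-\lambda\ew u\rt/2};\Omega_n\Big].
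\]
The last sum has independent terms in $[0,1]$, and its mean is at most $2C/\lambda$ by \eqref{eq:H}. Its second moment is therefore bounded, and Cauchy--Schwarz bounds the right side when $\lambda$ is small.

Starting from $\mu_0=0$, inequality \eqref{eq:mu} now shows that every $\Gamma^j\mu_k$ is moderate. Let $v$ be a word of length $h$, and let $\ell$ be the total weight of the path from $\rt$ to $v$ that it describes. Then
\[
\Gamma\mu_k(v)\le B_n:=\big(\Gamma^{h+1}\mu_k(\rt)\big)^++\ell/2 .
\]
The first term is tight because $\PP(\Omega_n)\to1$, and the second is tight by Theorem~\ref{thm:pwit}. The lemma follows from \eqref{eq:offer}.\qed

\section{Proof of Lemma~\ref{lem:dual}.}\label{app:B}

Linear programming duality for bipartite perfect matchings \cite[Chapter~17]{Sch} provides numbers $(y_v)$ with $y_u+y_v\le\ew uv$ on every edge and equality on the edges of $\sigma$. We may add a constant on the rows and subtract it on the columns, so we can assume that $0$ is a median of the row values. Since $y_v+y_{\sigma(v)}\ge0$, at least $n/2$ rows and at least $n/2$ columns then have $y\ge0$.

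Fix $\delta\in(0,1/2)$ and let $R=4/\delta^2$. By \eqref{eq:H}, the probability that some set of at least $\delta n$ rows and some set of at least $\delta n$ columns are joined by no edge of weight at most $R$ is, for large $n$, at most
\[
4^n(1-H_n(R))^{\delta^2n^2}\le(4e^{-2})^n\xrightarrow[n\to\infty]{}0 .
\]
An edge between a vertex with $y>R$ and a vertex with $y\ge0$ has weight greater than $R$. So, with probability tending to one, fewer than $\delta n$ rows and fewer than $\delta n$ columns have $y>R$. Moreover, $y_v<-R$ implies $y_{\sigma(v)}>R$. Hence $\limsup_n\PP(|y_\rt|>R)\le2\delta$, which proves tightness.\qed

\end{document}
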